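\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The hard edge of the Laguerre $\beta$-ensemble\\ as a sum over partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain explicit formulae at the hard edge of the Laguerre ensemble for every $\beta>0$ and every $\alpha>-1$. The joint law of the numbers of eigenvalues in finitely many intervals, the correlation functions of all orders and the joint moments of the characteristic polynomial are given by convergent sums over tuples of partitions, both at finite $N$ and in the limit. Each coefficient is a finite expression in Gamma functions, sines and hook products. As applications, we find the Mellin transform of the hard edge density for general $\beta$, together with its poles to the right of the strip of convergence, and the limiting law of the trace of the inverse matrix.
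\end{abstract}

\section{Introduction and main results}

The smallest eigenvalues of Wishart matrices control condition numbers, low-lying Dirac spectra and delay times in chaotic scattering, see \cite{FRS26} for a survey. In the three classical symmetry classes their limiting statistics are known in terms of Bessel functions and Painlev\'e transcendents \cite{TW94,Fo10}. These classes are the cases $\beta\in\{1,2,4\}$ of the \textit{Laguerre ensemble}, the probability density on $[0,\infty)^N$ proportional to
\begin{equation}\label{lag}
\prod_{j=1}^N\lambda_j^{\alpha}e^{-\lambda_j}\prod_{i<j}|\lambda_j-\lambda_i|^{\beta},\qquad \beta>0,\quad\alpha>-1 .
\end{equation}

Our starting point is the work of Maltsev and Simm \cite{MS26}. Following the analogy with zeta functions in \cite{CMOS19}, they study
\begin{equation}\label{mom}
\cM^{(\beta)}(-s,\alpha)=\lim_{N\to\infty}N^{-s}\,\E\sum_{j=1}^N\lambda_j^{-s},\qquad \tfrac12<\re s<\alpha+1 .
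\end{equation}

\begin{theorem}[Theorem 1.2 in \cite{MS26}]
For $\beta=2$ the limit \eqref{mom} exists and
\[
\cM^{(2)}(-s,\alpha)=\frac{4^{s-1}\Gamma(\alpha+1-s)\Gamma(s-\frac12)}{\sqrt\pi\,\Gamma(s+1)\Gamma(s+\alpha)} .
\]
\end{theorem}

They give similar formulae for $\beta=1,4$. For other $\beta$ they treat integer $s$, using a sum over partitions due to Fyodorov and Le Doussal \cite{FD16}. What prevents a formula for complex $s$ is a more basic gap: for general $(\beta,\alpha)$ no explicit expression has been available for the hard edge density, or for the law of the smallest eigenvalue. Ram\'irez and Rider \cite{RR09} identified the limiting point process as the spectrum of the stochastic Bessel operator. To our knowledge, however, all explicit evaluations need a discrete condition on the parameters, such as $\beta$ even for the correlation functions or $\alpha$ an integer for the gap probability \cite[Chapter 13]{Fo10}. In the bulk, the recent papers \cite{QV25,AN26} express correlation functions for general $\beta$ as expectations over diffusions or random entire functions.

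In this paper we remove the discrete conditions. Theorem \ref{thm:main} gives an explicit convergent series that determines the whole hard edge process, and the ensemble \eqref{lag} itself, for all $\beta$ and $\alpha$. It yields the law of the $k$-th smallest eigenvalue and all correlation functions (Corollaries \ref{cor:gap} and \ref{cor:corr}), the Mellin transform \eqref{mom} (Theorem \ref{thm:mellin}) and the limiting law of $N^{-1}\sum_j\lambda_j^{-1}$ (Theorem \ref{thm:trace}).

The series is a sum of conformal blocks of central charge $13-3\beta-12/\beta$. At central charge one, that is $\beta=2$, Gamayun, Iorgov and Lisovyy \cite{GIL13} found that such sums are Painlev\'e tau functions and used them to expand Fredholm determinants of random matrix theory, see also \cite{ILT15}. Our result extends this description of eigenvalue statistics to every $\beta$, where no determinant is available.

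Several ingredients are known. That a single block is a $\beta$-ensemble integral over special contours goes back to Dotsenko and Fateev \cite{DF85} and Felder \cite{Fe89}, and was developed in \cite{MMS10,IO10}. The expansion of a block over partitions was conjectured in \cite{AGT10} and proved in \cite{AFLT11}, see also \cite{Ne16}. At finite $N$ and for one interval, Forrester and Rains \cite{FR12} expanded Jacobi averages in Frobenius solutions of a matrix differential equation. Convergence of the partition sums at fixed generic parameters is studied in \cite{ABT22,LF26}. Here we determine the combination of blocks that gives the eigenvalue statistics for any number of intervals. We then bound it uniformly in $N$, and sum it at the real parameters of interest, where the denominators can be arbitrarily small or zero.

\subsection{Main results for the eigenvalue distributions}

Throughout we write
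\[
\kappa=\beta/2,\qquad h=\alpha+1,\qquad y_j=\kappa N\lambda_j,\qquad \cN(x)=\#\{j:y_j<x\}.
\]
For $0<x_1<\dots<x_r$, exponents $\mu_1,\dots,\mu_r\ge0$ and $\xi_1,\dots,\xi_r\in\mathbb C$, consider
\begin{equation}\label{G}
G_N=\E\prod_{a=1}^r\Big(\xi_a^{\cN(x_a)}\prod_{j=1}^N\Big|1-\frac{x_a}{y_j}\Big|^{\mu_a}\Big).
\end{equation}
When all $\mu_a=0$ this is the generating function of the joint law of $\cN(x_1),\dots,\cN(x_r)$. Put $h_a=h-\mu_{a+1}-\dots-\mu_r$ for $0\le a\le r$. As a ratio of integrals, $G_N$ is holomorphic in $\alpha$ on the half-plane $\re h_0>0$, since the normalising constant of \eqref{lag} is a product of Gamma functions.

We identify a partition $\eta$ with its set of boxes $(i,j)$, write $\eta'$ for its conjugate, and call $c(i,j)=j-1-\kappa(i-1)$ the content of a box. Define $[y]_\eta=\prod_{(i,j)\in\eta}(y+c(i,j))$ and
\begin{equation}\label{Pi}
\Pi_{\eta\nu}(d)=\prod_{(i,j)\in\eta}\big(d+\eta_i-j+1+\kappa(\nu_j'-i)\big)\prod_{(i,j)\in\nu}\big(d-\nu_i+j-\kappa(\eta_j'-i+1)\big).
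\end{equation}
In particular,
\begin{equation}\label{empty}
\Pi_{\eta\emptyset}(d)=[d+1-\kappa]_\eta,\qquad \Pi_{\emptyset\nu}(d)=(-1)^{|\nu|}[-d]_\nu .
\end{equation}

Our series runs over indices $\iota$ consisting of integers $0=n_0\le n_1\le\dots\le n_r=:n$ and partitions $\eta^a,\nu^a$ for $1\le a\le r$. We set $\eta^0=\nu^0=\emptyset$ and $\sigma_n(g)=ng+\kappa n(n-1)$, and attach to $\iota$ the quantities
\begin{gather}
m_a=|\eta^a|+|\nu^a|,\qquad e_a=\sigma_{n_a}(h_a)+m_a,\qquad u_a=\kappa n_a,\qquad v_a=\kappa-h_a-\kappa n_a,\label{uv}\\
\Pi_{a,a'}=\Pi_{\eta^a\eta^{a'}}(u_a-u_{a'})\,\Pi_{\eta^a\nu^{a'}}(u_a-v_{a'})\,\Pi_{\nu^a\eta^{a'}}(v_a-u_{a'})\,\Pi_{\nu^a\nu^{a'}}(v_a-v_{a'}).\label{Piaa}
\end{gather}
Let $\qbin nk=\prod_{l=1}^k\sin\pi\kappa(n+1-l)/\sin\pi\kappa l$, which is a Laurent polynomial in $e^{i\pi\kappa}$, and put
\begin{gather}
S_n(g,g')=\prod_{j=0}^{n-1}\frac{\Gamma(g+\kappa j)\Gamma(g'+\kappa j)\Gamma(\kappa+\kappa j)}{\Gamma(g+g'+\kappa(n-1+j))\Gamma(\kappa)},\notag\\
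J_n(g,\mu;\xi)=S_n(g,\mu+1)\sum_{k=0}^n\xi^k\qbin nk\prod_{l=k}^{n-1}\frac{-\sin\pi(g+\kappa l)}{\sin\pi(g+\mu+\kappa(n-1+l))},\label{J}\\
K_n=\frac{\Gamma(\kappa)^n}{\prod_{j=0}^{2n-1}\Gamma(h+\kappa j)},\qquad p_n(y)=\prod_{j=0}^{n-1}\frac{\Gamma(y+h+\kappa j)}{\Gamma(y-\kappa j)}.\notag
\end{gather}
The dimension enters only through the factor
\[
R_N=(\kappa N)^{-e_r}p_n(\kappa N)\,[h+\kappa(N+n-1)]_{\eta^r}[\kappa(N-n)]_{\nu^r},
\]
which vanishes for $n>N$ and tends to $R_\infty:=1$. The term of index $\iota$ is
\begin{equation}\label{T}
T_\iota=(-1)^{m_r}K_nR_N\prod_{a=1}^r\xi_a^{n_{a-1}}J_{n_a-n_{a-1}}(h_{a-1}+2\kappa n_{a-1},\mu_a;\xi_a)\,\frac{\Pi_{a-1,a}}{\Pi_{a,a}}\,x_a^{e_a-e_{a-1}}.
\end{equation}
It is meromorphic in $\alpha$, and its denominators are measured by
\[
\delta_M(\alpha)=\min\{1,\ \operatorname{dist}(h_a+\kappa l,\mathbb Z):1\le a\le r,\ l\in\mathbb Z,\ |l|\le3M\}.
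\]
We call $\alpha$ \textit{non-resonant} if $\delta_M(\alpha)\ge cM^{-C}$ for some $c,C>0$ and all $M\ge1$. For each $\beta$, this includes every non-real $\alpha$ and almost every real $\alpha$.

\begin{theorem}[Exact formula for general $\beta$]\label{thm:main}
Let $\beta>0$ and $\re h_0>0$. The limit $G_\infty=\lim_{N\to\infty} G_N$ exists, locally uniformly in $x$, $\xi$ and $\alpha$. For every $N\in\mathbb N\cup\{\infty\}$,
\begin{equation}\label{main}
G_N=U\sum_\iota T_\iota,\qquad U=\prod_{1\le a<a'\le r}\Big(1-\frac{x_a}{x_{a'}}\Big)^{\mu_a(\kappa-1-\mu_{a'})/\kappa},
\end{equation}
in the following sense.
\begin{enumerate}
\item[(i)] If $\alpha$ is non-resonant, the series converges absolutely.
\item[(ii)] Let $\alpha_0$ be any real point of the half-plane, and let $\Sigma_L$ be the finite sum of those $T_\iota$ whose exponents $e_1,\dots,e_r$ at $\alpha_0$ are all less than $L$. Then $\Sigma_L$ has at most a removable singularity at $\alpha_0$, and there is $c>0$ such that
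\[
G_N(\alpha_0)=U\,\Sigma_L(\alpha_0)+O(e^{-cL})
\]
as $L\to\infty$ through values at distance at least $1/L$ from all the exponents.
\end{enumerate}
The convergence is uniform in $N$ and locally uniform in $x$ and $\xi$.
\end{theorem}
\begin{proof} See Section \ref{se:mainproof}. \end{proof}

The exponents take only $O(\sqrt L)$ values in $[L,L+1]$, so most large $L$ are allowed in (ii). The series below are understood in the sense of (i) and (ii). Proposition \ref{prop:jac} gives a version for the Jacobi ensemble.

For one interval the formula is short. Write $\sigma_n=\sigma_n(h)$, $d_n=h+\kappa(2n-1)$ and
\[
D_n(\eta,\nu)=\Pi_{\eta\eta}(0)\Pi_{\nu\nu}(0)\Pi_{\eta\nu}(d_n)\Pi_{\nu\eta}(-d_n),
\]
and define
\begin{equation}\label{B}
\begin{split}
\cB_n(x)={}&x^{\sigma_n}\prod_{j=0}^{n-1}\frac{\Gamma(1+\kappa j)\Gamma(\kappa+\kappa j)}{\Gamma(h+\kappa(n+j))\Gamma(h+1+\kappa(n-1+j))}\\
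&\times\sum_{\eta,\nu}\frac{[\kappa n]_\eta[h+\kappa(n-1)]_\eta[-\kappa n]_\nu[-h-\kappa(n-1)]_\nu}{D_n(\eta,\nu)}(-x)^{|\eta|+|\nu|}.
\end{split}
\end{equation}

\begin{corollary}[Gap probabilities]\label{cor:gap}
For all $\beta>0$, $\alpha>-1$, $x>0$ and $k\ge0$,
\[
E(k;x):=\lim_{N\to\infty}\mathbb P(\cN(x)=k)=\sum_{n=k}^\infty(-1)^{n-k}\qbin nk\,\cB_n(x)\prod_{l=k}^{n-1}\frac{\sin\pi(h+\kappa l)}{\sin\pi(h+\kappa(n-1+l))}.
\]
\end{corollary}

\begin{corollary}[Correlation functions]\label{cor:corr}
For all $\beta>0$ and $\alpha>-1$, the $r$-point correlation function of $y_1,\dots,y_N$ converges, locally uniformly on $0<x_1<\dots<x_r$, to
\[
K_r\prod_{a=1}^rx_a^\alpha\prod_{a<a'}(x_{a'}-x_a)^\beta\;G_\infty ,
\]
where $G_\infty$ is \eqref{main} with all $\mu_a=\beta$, all $\xi_a=1$ and $\alpha$ replaced by $\alpha+r\beta$.
\end{corollary}
\begin{proof} For both corollaries, see Section \ref{se:mainproof}. \end{proof}

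For example, the limiting probability that the smallest $y_j$ exceeds $x$ is
\[
E(0;x)=1-\cB_1(x)+\frac{\sin\pi\alpha}{\sin\pi(\alpha+\beta)}\cB_2(x)-\cdots,
\]
where
\[
\cB_1(x)=\frac{\Gamma(\kappa)\,x^{\alpha+1}}{\Gamma(\alpha+2)\Gamma(\alpha+1+\kappa)}\Big(1-\frac{2(\alpha+1)x}{(\alpha+2)(\alpha+\beta)}+\cdots\Big).
\]
The two poles at $\alpha+\beta=0$ cancel, as (ii) asserts. For $\beta=1$ and $\alpha=-\frac12$ the series begins $1-2x^{1/2}+\frac83x^{3/2}-\frac43x^2$, in agreement with Edelman's law $e^{-2x-2\sqrt x}$ \cite{E88}.

\subsection{Main results for the inverse moments}

Write $\cB_n(x)=\sum_{m\ge0}b_{n,m}x^{\sigma_n+m}$, so that $b_{n,m}$ is a finite sum over pairs of partitions, and put
\[
\theta_n=\sin(\pi\sigma_n)\,\frac{\prod_{j=1}^{n-1}\sin\pi\kappa j}{\prod_{j=0}^{n-1}\sin\pi(h+\kappa(n-1+j))}.
\]

\begin{theorem}[Hard edge Mellin transform for general $\beta$]\label{thm:mellin}
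For all $\beta>0$ and $\alpha>-1$,
\begin{equation}\label{mean}
\mathfrak m(x):=\lim_{N\to\infty}\E\,\cN(x)=\sum_{n\ge1}\theta_n\cB_n(x).
\end{equation}
For $\alpha>-\frac12$ the limit \eqref{mom} equals $\kappa^ss\int_0^\infty x^{-s-1}\mathfrak m(x)\,dx$. It continues meromorphically to $\re s>\frac12$, with poles only among the points
\begin{equation}\label{poles}
s=\sigma_n+m=n(\alpha+1)+\tfrac\beta2n(n-1)+m,\qquad n\ge1,\quad m\ge0 .
\end{equation}
If $\alpha$ is non-resonant, then on this half-plane, away from \eqref{poles},
\begin{equation}\label{mellin}
\cM^{(\beta)}(-s,\alpha)=\kappa^s\lim_{X\to\infty}\sum_{n\ge1,\,m\ge0}\theta_nb_{n,m}\,\frac{\sigma_n+m}{\sigma_n+m-s}\,X^{\sigma_n+m-s}.
\end{equation}
In that case the poles are simple, and the pair $(n,m)$ contributes $-\kappa^ss\,\theta_nb_{n,m}$ to the residue at $s=\sigma_n+m$.
\end{theorem}
\begin{proof} See Section \ref{se:moments}. \end{proof}

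\begin{remark}
If $\beta/2=p/q$ in lowest terms, then $\theta_n$ vanishes identically in $\alpha$ for $n>q$. This explains why the formulae of \cite{MS26} have one progression of poles in $\re s>\frac12$ for $\beta=2,4$, and two for $\beta=1$. For irrational $\beta$ and almost every $\alpha$, every $\sigma_n$ with $n\ge1$ is a pole. We do not obtain a functional equation of the kind found in \cite{CMOS19} for $\beta=2$.
\end{remark}

Our last result concerns the distribution of $\sum_j\lambda_j^{-1}$, the statistic that models the Wigner delay time. It has been studied through differential equations for $\beta\in\{1,2,4\}$ \cite{CI10,MS13} and through its moments for general $\beta$ \cite{AGS22}.

\begin{theorem}[Law of the inverse trace]\label{thm:trace}
For all $\beta>0$, $\alpha>-1$ and $x>0$,
\begin{equation}\label{trace}
\begin{split}
\lim_{N\to\infty}\E\,e^{-x\sum_j1/y_j}=\sum_{n=0}^\infty&\prod_{j=0}^{n-1}\frac{\Gamma(\kappa+\kappa j)\Gamma(-h-\kappa(n-1+j))}{\Gamma(h+\kappa j)\Gamma(h+\kappa(n+j))}\\
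&\times\sum_{\eta,\nu}\frac{[\kappa n]_\eta[-h-\kappa(n-1)]_\nu}{D_n(\eta,\nu)}\,x^{\sigma_n+|\eta|+|\nu|}.
\end{split}
\end{equation}
\end{theorem}
\begin{proof} See Section \ref{se:moments}. \end{proof}

\section{Overview of approach and proofs for the eigenvalue distributions}

We first work with the Jacobi ensemble and non-real $\alpha$. Contour deformation writes the analogue of \eqref{G} as a finite combination of conformal blocks. We find the coefficient of each block by moving the exponents to a region where that block dominates the others. We then pass to the Laguerre ensemble and the hard edge term by term, and reach real $\alpha$ by the maximum principle.

These limits rest on the following estimate. For an index $\iota$ put
\[
m=m_1+\dots+m_r,\qquad|\iota|=n^2+m,\qquad H=\prod_{\square\in\eta^r}(1+|c(\square)|)\prod_{\square\in\nu^r}(1+|c(\square)|).
\]
There are $e^{O(\sqrt M)}$ indices with $|\iota|=M$. The one term with $|\iota|=0$ equals $1$, and we leave it out of the estimates.

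\begin{lemma}\label{lem:est}
Let $\kappa$ range over a compact subset of $(0,\infty)$ and $h_0,\dots,h_r$ over a bounded subset of $\mathbb C$. There is $C$ such that the following hold, with $\mathcal R=e^{C(1+n)^{1/2}m^{3/4}}\delta_{|\iota|}^{-C\sqrt m}$.
\begin{enumerate}
\item[(a)] $\prod_{a=1}^r|\Pi_{a-1,a}/\Pi_{a,a}|\le\mathcal RH^{-2}$ and $|\Pi_{r,r}|^{-1}\le\mathcal RH^{-4}$.
\item[(b)] $|[y]_{\eta^r}[y']_{\nu^r}|\le He^{C(1+|y|+|y'|)^{1/2}m^{3/4}}$ for all $y,y'\in\mathbb C$.
\item[(c)] For $A\ge1$, at most $CA\sqrt m$ boxes of $\eta^r$ and $\nu^r$ have $1+|c(\square)|\le A$.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{se:est}. Note that (a) contains no factor $C^m$. This is what allows the points $x_a$ to be arbitrarily close together.

\subsection{Expansion of the Jacobi average}

Let $0=t_0<t_1<\dots<t_r<t_{r+1}=1$ and $q_a=t_a/t_{a+1}$. Put $\mu_0=h_0-1$, so that $h_a=1+\mu_0+\dots+\mu_a$, and introduce a further exponent $\mu_{r+1}=b$. The integral
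\[
Z=\frac1{N!}\int_{(0,1)^N}\prod_{a=1}^r\xi_a^{\#\{j:z_j<t_a\}}\prod_{j=1}^N\prod_{a=0}^{r+1}|z_j-t_a|^{\mu_a}\prod_{i<j}|z_i-z_j|^{2\kappa}\,dz
\]
is holomorphic on $\mathcal P=\{\re\kappa>0,\ \re\mu_a>-1\text{ for }0\le a\le r+1\}$. When $r=0$ it equals $S_N(h,b+1)$, by Selberg's formula \cite[Chapter 4]{Fo10}. Set $B=b+1+\kappa(N-1)$ and
\[
\widetilde R_B=(-1)^{m_r}B^{-e_r}p_n(B)\,[1-B+\kappa(n-1)]_{\eta^r}[1-B-h-\kappa n]_{\nu^r}.
\]
For each $\iota$, this factor tends to $1$ as $B\to\infty$.

\begin{proposition}\label{prop:jac}
Let $\kappa>0$ and $\mu_1,\dots,\mu_r,b\ge0$, and let $\alpha$ be non-real with $\re h_0>0$. With $x_a=\kappa NBt_a$,
\begin{equation}\label{jac}
\frac{Z}{S_N(h,b+1)}=U\sum_\iota T_\iota\widetilde R_B ,
\end{equation}
and the series converges absolutely.
\end{proposition}

We need one result from the literature and two lemmas. Consider the Virasoro algebra of central charge $1-6(1-\kappa)^2/\kappa$, and put $\Delta(\gamma)=\gamma(\gamma+2-2\kappa)/(4\kappa)$. A field $V(z)$ is primary of weight $\Delta$ if $[L_k,V(z)]=z^k(z\partial_z+(k+1)\Delta)V(z)$ for all $k$. Between irreducible Verma modules, such a field is unique up to a scalar. The \textit{conformal block} $\mathcal F(q)$ is the matrix element between highest weight vectors of a product of primary fields at $t_{r+1},\dots,t_1$, divided by its leading term. It is a formal power series in $q_1,\dots,q_r$.

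\begin{theorem}[Alba, Fateev, Litvinov and Tarnopolskiy \cite{AFLT11}]\label{thm:agt}
Let $\kappa$ and $u_a,v_a$, $0\le a\le r+1$, be generic. Put $\gamma_a=u_a-v_a+\kappa-1$ and $\tilde\mu_a=u_{a-1}+v_{a-1}-u_a-v_a$. Let $\mathcal F$ be the block in which the field at $t_a$ has weight $\Delta(\tilde\mu_a)$ and maps the module of weight $\Delta(\gamma_{a-1})$ to that of weight $\Delta(\gamma_a)$. Then, in the notation \eqref{Piaa},
\[
\prod_{1\le a<a'\le r+1}\Big(1-\frac{t_a}{t_{a'}}\Big)^{\tilde\mu_a(\tilde\mu_{a'}+2-2\kappa)/(2\kappa)}\mathcal F(q)=\sum\Pi_{r,r+1}\prod_{a=1}^r\frac{\Pi_{a-1,a}}{\Pi_{a,a}}q_a^{m_a}
\]
as formal power series. The sum is over $\eta^1,\nu^1,\dots,\eta^r,\nu^r$, and the partitions labelled $0$ and $r+1$ are empty.
\end{theorem}

This is the expansion stated in Section 1 of \cite{AFLT11} and proved there through Proposition 2.1. Writing $\mathsf b$ for their coupling, the dictionary is $\kappa=-\mathsf b^2$, $u_a-v_a=2\mathsf bP_a$ and $\tilde\mu_a=-2\mathsf b\alpha_{a+1}$.

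\begin{lemma}\label{lem:blocks}
Outside the zero set of a nonzero entire function of the exponents, we have on $\mathcal P$
\begin{equation}\label{dec}
Z=\sum_{0\le n_1\le\dots\le n_r\le N}F_{\mathbf n}(q)\prod_{a=1}^rq_a^{\sigma_{n_a}(h_a)},
\end{equation}
where $F_{\mathbf n}$ is holomorphic on the unit polydisc and meromorphic in the exponents. Wherever the denominators are nonzero, its Taylor series is
\begin{equation}\label{taylor}
F_{\mathbf n}(0)\,U\sum\Pi_{r,r+1}\prod_{a=1}^r\frac{\Pi_{a-1,a}}{\Pi_{a,a}}q_a^{m_a},
\end{equation}
with $u_a,v_a$ as in \eqref{uv} for $a\le r$, and $u_{r+1}=B$, $v_{r+1}=1-h-\kappa N$.
\end{lemma}

\begin{proof}
Let $\Omega=\prod_{j,a}(z_j-t_a)^{\mu_a}\prod_{i<j}(z_i-z_j)^{2\kappa}$. For $1\le a\le r+1$ consider the arcs $P_a=(t_{a-1},t_a)$ and $C_a=\{t_ae^{i\psi}:0<\psi<2\pi\}$. Given an allocation $\mathbf k$ of the $N$ variables to these arcs, let $I(\mathbf k)$ be the integral of $\Omega$ over the configurations that are ordered along each arc. The domain is a product of open simplices, and we fix a branch on it that is continuous in $t$. Then $Z$ is a linear combination of those $I(\mathbf k)$ with all variables on the segments.

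Fix $N-1$ variables with allocation $\mathbf k$, of which $k$ lie on $P_a$. In the last variable, $\Omega$ has a holomorphic branch on the slit annulus $\{t_{a-1}<|z|<t_a\}\setminus P_a$, with integrable singularities on the boundary. Apply Cauchy's theorem and integrate over the other variables. Each boundary piece between consecutive singular points contributes one of $I(\mathbf k+P_a)$, $I(\mathbf k+C_a)$, $I(\mathbf k+C_{a-1})$, the last being absent for $a=1$. It comes with a factor $\pm e^{i\pi l}$, where $l$ is an integer combination of the exponents that does not depend on $t$.

The total coefficient of $I(\mathbf k+P_a)$ is entire in the exponents. It is not identically zero, because it is a nonzero multiple of $(k+1)(1-e^{2\pi i\mu_0})$ when all exponents other than $\mu_0$ vanish. We can therefore remove the variables from the segments one at a time. This writes $Z$ as a combination of the integrals $I_{\mathbf n}$ with $n_a-n_{a-1}$ variables on $C_a$, where $n_{r+1}=N$. The coefficients are meromorphic in the exponents and independent of $t$.

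In $I_{\mathbf n}$ substitute $z=t_ae^{i\psi}$ on $C_a$, and extract the larger radius from every difference. The extracted factors multiply to $\prod_aq_a^{\sigma_{n_a}(h_a)}$. What remains depends on $t$ only through powers of expressions $1-q_a\cdots q_{a'}e^{i\psi}$, so it is holomorphic on the polydisc. This proves \eqref{dec}.

To identify $I_{\mathbf n}$ we use the free field construction \cite{DF85,Fe89}. The Fock module of charge $\gamma$ has highest weight $\Delta(\gamma)$, and it is an irreducible Verma module for generic $\gamma$. The vertex operator $V_\mu(z)$ adds $\mu$ to the charge and is primary of weight $\Delta(\mu)$. Starting from charge $\gamma$, the highest weight matrix element of a product of operators $V_{g_i}(z_i)$ is
\[
\prod_iz_i^{\gamma g_i/(2\kappa)}\prod_{i<j}(z_j-z_i)^{g_ig_j/(2\kappa)}.
\]
Since $\Delta(2\kappa)=1$, the commutator $[L_k,V_{2\kappa}(z)]$ is a total derivative. Hence the integral of $V_{\mu_a}(t_a)\prod_jV_{2\kappa}(z_j)$ over ordered points of $C_a$ is again primary of weight $\Delta(\mu_a)$. Indeed the boundary terms vanish when $\re\mu_a$ and $\re\kappa$ are large, and the general case follows by analytic continuation.

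Compose these $r+1$ fields, starting from charge $\mu_0$. Up to a constant, the matrix element is $I_{\mathbf n}\prod_{1\le a\le r+1}t_a^{\mu_0\mu_a/(2\kappa)}\prod_{1\le a<a'\le r+1}(t_{a'}-t_a)^{\mu_a\mu_{a'}/(2\kappa)}$. So for generic exponents
\[
F_{\mathbf n}(q)=F_{\mathbf n}(0)\,\mathcal F(q)\prod_{1\le a<a'\le r+1}(1-t_a/t_{a'})^{-\mu_a\mu_{a'}/(2\kappa)},
\]
where the modules in $\mathcal F$ have charges $\gamma_a=\mu_0+\dots+\mu_a+2\kappa n_a$.

Our $u_a,v_a$ give exactly these $\gamma_a$ in Theorem \ref{thm:agt}. They give $\tilde\mu_a=\mu_a$ for $a\le r$ and $\tilde\mu_{r+1}=2\kappa-2-b$, and $\Delta(2\kappa-2-b)=\Delta(b)$. The powers of $1-t_a/t_{r+1}$ cancel, and the other prefactors combine to $U$. This proves \eqref{taylor} for generic exponents. By continuity of each coefficient, it holds whenever the denominators are nonzero.
\end{proof}

The next evaluation follows the contour argument of \cite{DF85}.

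\begin{lemma}\label{lem:J}
If $\kappa,g>0$, $\mu>-1$ and $g+\mu+2\kappa(n-1)<0$, then
\[
\frac1{n!}\int_{(0,\infty)^n}\xi^{\#\{j:z_j<1\}}\prod_jz_j^{g-1}|1-z_j|^\mu\prod_{i<j}|z_i-z_j|^{2\kappa}\,dz=J_n(g,\mu;\xi).
\]
\end{lemma}

\begin{proof}
The integral converges because $|z_i-z_j|\le(1+z_i)(1+z_j)$. Write it as $\sum_k\xi^kI_k$, so that $I_n=S_n(g,\mu+1)$. Fix $k$ variables in $(0,1)$ and $n-1-k$ in $(1,\infty)$. In the last variable, take the branch of the integrand that is holomorphic in the upper half-plane and positive on the negative axis. Its integral over $\mathbb R$ is zero. Taking the imaginary part and integrating over the other variables gives
\[
\frac{\sin\pi\kappa(k+1)}{\sin\pi\kappa}\sin\pi(g+\kappa k)\,I_{k+1}+\frac{\sin\pi\kappa(n-k)}{\sin\pi\kappa}\sin\pi(g+\mu+\kappa(n-1+k))\,I_k=0 .
\]
Solving this recurrence gives \eqref{J}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jac}]
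To compute $F_{\mathbf n}(0)$, take real exponents in $\mathcal P$ with
\begin{equation}\label{dom}
-2\kappa n_a<h_a<-2\kappa(n_a-1),\qquad1\le a\le r .
\end{equation}
This open set is non-empty, as one sees by taking $\kappa$ small and $h_0=\frac12$. On it, the integer $k=n_a$ is the unique minimiser of $\sigma_k(h_a)$. By \eqref{dec}, $F_{\mathbf n}(0)$ is therefore the limit of $Z\prod_aq_a^{-\sigma_{n_a}(h_a)}$ as $t_1\to0$, then $t_2\to0$, and so on.

For the first limit, write the $n_1$ smallest variables as $t_1w_i$. This extracts a factor $t_1^{\sigma_{n_1}(h_1)}$. The other variables satisfy $0<z_j-t_1w_i<z_j$. So the remaining integrand is at most $C\prod_if(w_i)\prod_j\tilde f(z_j)$, where
\begin{align*}
f(w)&=w^{\mu_0}|1-w|^{\mu_1}(1+w)^{2\kappa(n_1-1)}\prod_{a\ge2}|t_1w-t_a|^{\mu_a}\,\mathbf 1_{t_1w<1},\\
\tilde f(z)&=z^{\mu_0+2\kappa n_1}\prod_{a\ge1}|z-t_a|^{\mu_a}.
\end{align*}
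Both functions converge in $L^1$ as $t_1\to0$. Indeed, the ranges $t_1w>t_2/2$ and $z<2t_1$ contribute $O(t_1^{-h_1-2\kappa(n_1-1)})$ and $O(t_1^{h_1+2\kappa n_1})$. These tend to zero by \eqref{dom}, and dominated convergence applies elsewhere. We may thus pass to the limit in $Z$, and Lemma \ref{lem:J} gives
\[
t_1^{-\sigma_{n_1}(h_1)}Z\longrightarrow J_{n_1}(h_0,\mu_1;\xi_1)\,Z'\prod_{a=2}^r(\xi_at_a^{\mu_a})^{n_1}.
\]
Here $Z'$ is the integral $Z$ with $N-n_1$ variables, the point $t_1$ deleted, and exponent $h_1-1+2\kappa n_1$ at the origin. It satisfies \eqref{dom} with the integers $n_a-n_1$, so the step can be repeated. Since
\[
\sigma_{n_a-n_{a-1}}(h_a+2\kappa n_{a-1})+n_{a-1}\mu_a=\sigma_{n_a}(h_a)-\sigma_{n_{a-1}}(h_{a-1}),
\]
the powers of the $t_a$ match, and we arrive at
\begin{equation}\label{coef}
F_{\mathbf n}(0)=S_{N-n}(h+2\kappa n,b+1)\prod_{a=1}^r\xi_a^{n_{a-1}}J_{n_a-n_{a-1}}(h_{a-1}+2\kappa n_{a-1},\mu_a;\xi_a).
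\end{equation}
Both sides are meromorphic on $\mathcal P$ and agree on a non-empty open set of real exponents. Hence they agree on $\mathcal P$.

Cancelling Gamma functions gives $S_{N-n}(h+2\kappa n,b+1)/S_N(h,b+1)=K_np_n(\kappa N)p_n(B)$. By \eqref{empty}, $\Pi_{r,r+1}$ is the product of the four brackets in $R_N$ and $\widetilde R_B$. So \eqref{dec}, \eqref{taylor} and \eqref{coef} produce exactly the terms of \eqref{jac}.

For the parameters in the proposition we have $\delta_M\ge\min(1,|\operatorname{Im}\alpha|)$. By Lemma \ref{lem:est}(a) and (b), the coefficient of $\prod_aq_a^{m_a}$ in each summand of \eqref{taylor} is then $e^{O(m^{3/4})}$, locally uniformly in these parameters. The series therefore converges absolutely, and its sum is continuous in the parameters. The exceptional set of Lemma \ref{lem:blocks} is nowhere dense among them, so \eqref{jac} holds everywhere.
\end{proof}

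\subsection{Proof of Theorem \ref{thm:main} and its corollaries}\label{se:mainproof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $w_a=x_a/x_{a+1}$ for $a<r$ and $w_r=x_r$, so that $T_\iota$ depends on $x$ through $\prod_aw_a^{e_a}$. Let $w_a\le\vartheta_0<1$ for $a<r$, let $w_r$ be bounded, and let $\alpha$ and $\xi$ range over compact sets.

\textit{Step 1: a bound on the terms.} We claim that there are $C$, $B_0$ and $\vartheta<1$ such that, for all $N$ and all $B\ge\max(B_0,\kappa N)$,
\begin{equation}\label{bound}
|T_\iota\widetilde R_B|\le C\vartheta^{|\iota|}\,\delta_{|\iota|}^{-C\sqrt{|\iota|}}.
\end{equation}
Letting $B\to\infty$, the same bound then holds for $T_\iota$, including when $N=\infty$.

We may assume $n\le N$. Stirling's formula gives $\log|K_n|=-2\kappa n^2\log n+O(n^2)$ for $n\ge1$. The Selberg integral gives $|S_k(g,\mu+1)|\le(\re g)^{-k}$ for $\mu\ge0$. Also $|\qbin kl|\le2^k$ and $|\sin\pi y|\ge2\operatorname{dist}(y,\mathbb Z)$. So the factors $J$ and $\xi_a$ in \eqref{T} contribute at most $(C/\delta_{|\iota|})^n$.

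The inequality $\Gamma'(y)/\Gamma(y)\le\log y$ gives $|y^{-\sigma_n}p_n(y)|\le C^{n^2}$ for $y\ge\kappa n$. Hence
\begin{equation}\label{RN}
|R_N|\le C^{n^2+m_r}H,\qquad|\widetilde R_B|\le C^{n^2+m_r}\prod_\square\Big(1+\frac{|c(\square)|}B\Big),
\end{equation}
where $\square$ runs over the boxes of $\eta^r$ and $\nu^r$. Combining these bounds with Lemma \ref{lem:est}(a),
\[
|T_\iota\widetilde R_B|\le|K_n|\,C^{n^2}\,\delta_{|\iota|}^{-n}\,\mathcal R\,\vartheta_0^{m-m_r}\prod_\square C\Big(\frac1{1+|c(\square)|}+\frac1B\Big).
\]
For $B_0$ large, Lemma \ref{lem:est}(c) shows that all but $O(\sqrt m)$ factors in the last product are at most $\frac12$, and the others are bounded. Finally, $(1+n)^{1/2}m^{3/4}\le\varepsilon m+C_\varepsilon(1+n)^2$ for every $\varepsilon>0$, and $K_n$ absorbs any factor $C^{n^2}$. This proves \eqref{bound}.

\textit{Step 2: non-real $\alpha$.} Substitute $z_j=\lambda_j/B$ in \eqref{jac} and let $b\to\infty$ with $N$ and $x$ fixed. The left side tends to $G_N$, and by \eqref{bound} we may take the limit termwise on the right. This proves \eqref{main} for finite $N$. The same bound then allows $N\to\infty$.

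\textit{Step 3: real $\alpha$.} Let $\alpha_0$ be real and $\rho>0$ small. For each $l\in\mathbb Z$ and each $a$, discard the radii $\varrho\in(\rho/2,\rho)$ for which $\operatorname{dist}(h_a+\kappa l,\mathbb Z)<c\rho(1+|l|)^{-2}$ at one of the points $\alpha_0\pm\varrho$. If $c=c(r)$ is small, the discarded set has measure less than $\rho/2$. The distance from a real point to a circle centred at $\alpha_0$ is attained on the real axis. Hence there is a circle about $\alpha_0$, of radius less than $\rho$, on which
\begin{equation}\label{circle}
\delta_M\ge c'\rho M^{-2}\qquad\text{for all }M\ge1 .
\end{equation}
We call it a good circle.

By \eqref{bound} the series converges uniformly on a good circle, uniformly in $N$, and \eqref{main} holds there by continuity. Thus $G_N$ converges uniformly on the circle, and by the maximum principle also inside it. So $G_\infty$ exists and is holomorphic on the whole half-plane. If $\alpha_0$ is non-resonant, then $\delta_M(\alpha_0+i\varepsilon)\ge\delta_M(\alpha_0)$ lets us send $\varepsilon\to0$ termwise. This proves (i).

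\textit{Step 4: cancellation of poles.} Fix $N\le\infty$ and a real $\alpha_1$. Group the indices into finite classes according to the value $\mathbf e$ of $(e_1,\dots,e_r)$ at $\alpha_1$, and write $|\mathbf e|=\sum_ae_a(\alpha_1)$. We claim that the sum over each class is holomorphic at $\alpha_1$. Multiply this sum by $(\alpha-\alpha_1)^k$, where $k\ge0$. The residue at $\alpha_1$ then has the form $w^{\mathbf e}P_{\mathbf e}(\log w_1,\dots,\log w_r)$ with $P_{\mathbf e}$ a polynomial, and we must show that $P_{\mathbf e}=0$.

Given $L$, choose a good circle about $\alpha_1$ so small that $\re e_a\ge e_a(\alpha_1)/2$ on it for every index. Shrinking it further, we may assume that the finitely many terms with $|\mathbf e|\le2L$ have no other pole inside it. Fix $w\in(0,\frac12)^r$ and replace it by $\tau w$, where $0<\tau\le1$. Each term is multiplied by $\tau^{e_1+\dots+e_r}$, so the terms with $|\mathbf e|>2L$ sum to $O(\tau^L)$ on the circle. The integral of $(\alpha-\alpha_1)^kG_N/U$ over the circle vanishes. Hence
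\[
\sum_{|\mathbf e|\le2L}\tau^{|\mathbf e|}w^{\mathbf e}P_{\mathbf e}(\log\tau w)=O(\tau^L),\qquad\tau\to0 .
\]
The part with any given $|\mathbf e|<L$ must therefore vanish identically in $\tau$ and $w$. By linear independence of exponential polynomials, $P_{\mathbf e}=0$ for $|\mathbf e|<L$. Since $L$ is arbitrary, the claim follows.

\textit{Step 5: proof of (ii).} By Step 4, $\Sigma_L$ is holomorphic at $\alpha_0$. Now let $L$ be large and at distance at least $1/L$ from all $e_a(\alpha_0)$. We have
\[
e_a(\alpha)-e_a(\alpha_0)=n_a(\alpha-\alpha_0),\qquad n_a\le C\big(1+e_a(\alpha_0)^{1/2}\big).
\]
So no exponent crosses $L$ while $\alpha$ moves along the real diameter of the disc $|\alpha-\alpha_0|\le L^{-2}$. At every point of that diameter, $\Sigma_L$ is thus a sum of complete classes. As the terms have only real poles, $\Sigma_L$ is holomorphic on the disc.

The omitted terms have $|\iota|\ge cL$. On a good circle with $\rho=L^{-2}$ they satisfy $\delta_{|\iota|}\ge c|\iota|^{-4}$, by \eqref{circle}. There \eqref{bound} gives
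\begin{equation}\label{tail}
|G_N/U-\Sigma_L|\le\sum_{M\ge cL}\vartheta^Me^{C\sqrt M\log M}=O(e^{-c'L}).
\end{equation}
The maximum principle gives the same bound at $\alpha_0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:gap} and \ref{cor:corr}]
For $r=1$ and $\mu_1=\mu$ we have $\Pi_{1,1}=D_n(\eta,\nu)$, and \eqref{empty} gives
\begin{equation}\label{r1}
\Pi_{0,1}=[\kappa n]_\eta[h-\mu+\kappa(n-1)]_\eta[-\mu-\kappa n]_\nu[-h-\kappa(n-1)]_\nu .
\end{equation}
Corollary \ref{cor:gap} follows on setting $\mu=0$ and extracting the coefficient of $\xi^k$ by Cauchy's formula.

For Corollary \ref{cor:corr}, fix $r$ eigenvalues in \eqref{lag} at the points $x_a/(\kappa N)$. The integral of \eqref{lag} is $N!\prod_{j=0}^{N-1}\Gamma(h+\kappa j)\Gamma(\kappa+\kappa j)/\Gamma(\kappa)$. The correlation function of the $y_j$ therefore equals
\[
K_r\frac{p_r(\kappa N)}{(\kappa N)^{\sigma_r}}\prod_ax_a^\alpha e^{-x_a/(\kappa N)}\prod_{a<a'}(x_{a'}-x_a)^\beta\;G_{N-r},
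\]
where $G_{N-r}$ has the stated parameters and is evaluated at the points $x_a(N-r)/N$. Now apply the locally uniform convergence in Theorem \ref{thm:main}.
\end{proof}

\subsection{Estimates for the hook products}\label{se:est}

It remains to prove Lemma \ref{lem:est}. The idea that the logarithm of a hook product is essentially a quadratic form is familiar from limit shape problems, see \cite{NO06}. We use a form of it that is uniform over all partitions.

\begin{proof}[Proof of Lemma \ref{lem:est}]
Let $|\eta|+|\nu|\le2m$, and denote the linear factors in \eqref{Pi} by $f(d)$. Along a row or a column of either diagram, their real parts are monotone with steps of size at least $\min(1,\kappa)$. Each diagram is covered by its first $\sqrt{2m}$ rows and columns. Hence, for any $d\in\mathbb C$, at most $CA\sqrt m$ factors have $1+|f(d)|\le A$. By \eqref{empty} this includes (c). It also shows that the $l$-th smallest of the numbers $1+|f(d)|$ is at least $l/(C\sqrt m)$, so that
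\begin{equation}\label{half}
\sum_f(1+|f(d)|)^{-1/2}\le Cm^{3/4}.
\end{equation}

Fix $\omega_0>0$ with $\omega_0\max(1,\kappa)\le\pi$, and let $\gamma_E$ be Euler's constant. For real $y$, the asymptotics of the cosine integral give
\[
\ell(y):=\int_0^{\omega_0}\frac{1-\cos\omega y}\omega\,d\omega-\log\omega_0-\gamma_E=\log(1+|y|)+O\Big(\frac1{1+|y|}\Big).
\]
Put $d_*=(\kappa-1)/2$ and $\mathcal E(\eta,\nu)=\sum_f\ell(f(d_*))$. Using $\log(1+y)\le\sqrt y$, and \eqref{half} at both $d$ and $d_*$, we obtain
\begin{equation}\label{smooth}
\sum_f\log(1+|f(d)|)=\mathcal E(\eta,\nu)+O\big((1+|d|)^{1/2}m^{3/4}\big).
\end{equation}
The left side is an upper bound for $\log|\Pi_{\eta\nu}(d)|$. If all $|f(d)|\ge\delta$ with $\delta\le1$, it exceeds $\log|\Pi_{\eta\nu}(d)|$ by at most
\begin{equation}\label{small}
\sum_f\log(1+|f(d)|^{-1})\le Cm^{3/4}+C\sqrt m\log(1/\delta),
\end{equation}
because only $O(\sqrt m)$ factors have modulus less than $1$.

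Taking $\nu=\emptyset$ in \eqref{smooth} and comparing a general $d$ with $d=\kappa-1$ proves (b). With $\epsilon_a=\mathcal E(\eta^a,\emptyset)+\mathcal E(\nu^a,\emptyset)$, it also gives $\epsilon_r=\log H+O(m^{3/4})$.

For (a) we use the standard character identity for arm and leg lengths \cite[proof of Theorem 2.11]{NY05}. With $A_\eta(\omega)=\sum_{\square\in\eta}e^{i\omega(c(\square)-d_*)}$, it reads
\[
\sum_fe^{i\omega f(d_*)}=A_\eta+\overline{A_\nu}-4\sin\frac\omega2\sin\frac{\kappa\omega}2\,A_\eta\overline{A_\nu}.
\]
Inserting this in the definition of $\ell$ gives
\[
\mathcal E(\eta,\nu)=\mathcal E(\eta,\emptyset)+\mathcal E(\nu,\emptyset)+\langle A_\eta,A_\nu\rangle,\qquad\langle A,A'\rangle=\int_0^{\omega_0}4\sin\frac\omega2\sin\frac{\kappa\omega}2\,\re(A\overline{A'})\,\frac{d\omega}\omega .
\]
By the choice of $\omega_0$, this bilinear form is positive semidefinite. Put $A_a=A_{\eta^a}+A_{\nu^a}$. The four quantities $\mathcal E$ that correspond to the factors of $\Pi_{a,a'}$ then add up to $2\epsilon_a+2\epsilon_{a'}+\langle A_a,A_{a'}\rangle$.

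All arguments $d$ in \eqref{Piaa} are $O(1+n)$. In $\Pi_{a,a}$, the linear factors with $d=0$ have modulus at least $\min(1,\kappa)$. The others are congruent modulo $1$ to $\pm(h_a+\kappa l)$ with $|l|\le2n+1+m\le3|\iota|$, so their modulus is at least $\delta_{|\iota|}$. By \eqref{smooth} and \eqref{small},
\[
\log\prod_{a=1}^r\Big|\frac{\Pi_{a-1,a}}{\Pi_{a,a}}\Big|\le\sum_{a=1}^r\big(2\epsilon_{a-1}-2\epsilon_a+\langle A_{a-1},A_a\rangle-\langle A_a,A_a\rangle\big)+\log\mathcal R .
\]
Since $\epsilon_0=0$ and $A_0=0$, the Cauchy--Schwarz inequality shows that the sum is at most $-2\epsilon_r$. In the same way, $\log|\Pi_{r,r}|\ge4\epsilon_r-\log\mathcal R$. Enlarging $C$ gives (a).
\end{proof}

\section{Proofs for the inverse moments}\label{se:moments}

In this section $r=1$. Both proofs use the fact that the sum in \eqref{J} factorises when $\xi=e^{i\pi\mu}$.

\begin{lemma}\label{lem:rot}
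We have $J_n(h-\mu,\mu;e^{i\pi\mu})=e^{i\pi\sigma_n}J_n^-$ as meromorphic functions, where
\[
J_n^-=\prod_{j=0}^{n-1}\frac{\Gamma(h-\mu+\kappa j)\Gamma(-h-\kappa(n-1+j))\Gamma(\kappa+\kappa j)}{\Gamma(-\mu-\kappa j)\Gamma(\kappa)} .
\]
\end{lemma}

\begin{proof}
It suffices to treat $n\ge1$ and the parameters of Lemma \ref{lem:J}, with $g=h-\mu$. Then $\mu<0$. For $|\arg w|<\pi$,
\[
\frac1{n!}\int_{(0,\infty)^n}\prod_jz_j^{g-1}(z_j+w)^\mu\prod_{i<j}|z_i-z_j|^{2\kappa}\,dz=w^{\sigma_n}J_n^- .
\]
For $w=1$ this is Selberg's formula after the substitution $z\mapsto z/(1-z)$. The general case follows by scaling and analytic continuation. Now let $w\to e^{i\pi}$ along the unit circle. Since $|z+w|\ge|z-1|$, dominated convergence and Lemma \ref{lem:J} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mellin}]
By the reflection formula,
\[
\frac{J_n^-}{S_n(h-\mu,\mu+1)}=\prod_{j=0}^{n-1}\frac{\sin\pi(\mu+\kappa j)}{\sin\pi(h+\kappa(n-1+j))}.
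\]
For real parameters, take imaginary parts in Lemma \ref{lem:rot}, divide by $\sin\pi\mu$ and let $\mu\to0$. This gives $\partial_\xi J_n(h,0;\xi)|_{\xi=1}=\theta_nS_n(h,1)$ for $n\ge1$. Differentiating \eqref{main} at $\xi=1$ by Cauchy's formula proves \eqref{mean}.

Put $\mathfrak m_N(x)=\E\,\cN(x)$, so that
\begin{equation}\label{parts}
N^{-s}\,\E\sum_j\lambda_j^{-s}=\kappa^ss\int_0^\infty x^{-s-1}\mathfrak m_N(x)\,dx .
\end{equation}
The series for $\mathfrak m_N$ contains only terms with $n\ge1$. On a good circle of radius less than $\varepsilon<h$, their exponents have real part at least $h-\varepsilon$. So \eqref{bound} and the maximum principle give $\mathfrak m_N(x)\le C_\varepsilon x^{h-\varepsilon}$ for $x\le1$, uniformly in $N$.

For large $x$, put $t=x/(\kappa N)$, $w_j=t/(t+\lambda_j)$ and $Y=\sum_jw_j$. Integration by parts in \eqref{lag}, along the vector field with components $\lambda_j/(t+\lambda_j)$, gives
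\[
\E\Big(\kappa Y^2+\alpha Y+(1-\kappa)\sum_jw_j^2\Big)=t\,\E(N-Y)\le x/\kappa .
\]
Hence $\kappa(\E Y)^2\le x/\kappa+(1+\kappa)\E Y$, and $\mathfrak m_N(x)\le2\E Y\le C(1+\sqrt x)$. These two bounds justify the limit $N\to\infty$ in \eqref{parts}. The second also shows that the part of the integral over $x>1$ is holomorphic for $\re s>\frac12$.

For the part over $x\le1$, note that the terms estimated in \eqref{tail} have $\re e_1\ge L-1$ on the circle used there. Hence $\mathfrak m(x)=\partial_\xi\Sigma_L|_{\xi=1}+O(x^{L-1})$. The first term is a finite combination of functions $x^{\sigma_n+m}(\log x)^k$ with $n\ge1$. This gives the continuation to $\re s<L-1$, with poles only at \eqref{poles}, and $L$ may be taken arbitrarily large.

If $\alpha$ is non-resonant, absolute convergence allows termwise integration over $(0,X)$. The sum in \eqref{mellin} is therefore the continuation of $s\int_0^Xx^{-s-1}\mathfrak m(x)\,dx+X^{-s}\mathfrak m(X)$. It differs from $\kappa^{-s}\cM^{(\beta)}(-s,\alpha)$ by a function that is holomorphic for $\re s>\frac12$ and of size $O(X^{1/2-\re s})$. This proves \eqref{mellin} and the formula for the residues.
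\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $N$ be finite and $\alpha$ non-real. We first show that
\begin{equation}\label{neg}
\E\prod_{j=1}^N\Big(1+\frac x{y_j}\Big)^\mu=\sum_{n=0}^NK_nJ_n^-\sum_{\eta,\nu}\frac{\Pi_{0,1}}{D_n(\eta,\nu)}R_N\,x^{\sigma_n+|\eta|+|\nu|}
\end{equation}
for $|\arg x|<\pi$ and $\re\mu<\re h$. Both sides are holomorphic there, since by Lemma \ref{lem:est} and \eqref{RN} each inner sum is $x^{\sigma_n}$ times an entire function of $(x,\mu)$. For real $\mu\in(0,\re h)$, both sides extend continuously to $\arg x=\pi$. There the left side becomes $G_N$ with $x_1=|x|$ and $\xi=e^{i\pi\mu}$. So does the right side, by Theorem \ref{thm:main} and Lemma \ref{lem:rot}. The reflection principle and analytic continuation in $\mu$ now give \eqref{neg}.

Take $\mu=-\kappa M$ for an integer $M\ge N$, and replace $x$ by $x/(\kappa M)$. By \eqref{r1}, each term of \eqref{neg} becomes the corresponding term of \eqref{trace} multiplied by $R_MR_N$. We bound its three parts. By the reflection and Stirling formulae, the Gamma factors in \eqref{trace} have modulus at most $|K_n|C^{n^2}\delta_{|\iota|}^{-n}$. By Lemma \ref{lem:est}(a) and (b), the ratio of brackets to $D_n$ has modulus at most $\mathcal RH^{-3}$. By \eqref{RN}, $|R_MR_N|\le C^{n^2+m}H^2$.

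As in Step 1 of the proof of Theorem \ref{thm:main}, these terms therefore satisfy the bound \eqref{bound}, uniformly in $M$ and $N$. Letting $M\to\infty$ shows that $\E\,e^{-x\sum_j1/y_j}$ equals the series \eqref{trace} with the factor $R_N$ inserted. This expectation is holomorphic for $\re\alpha>-1$. Its terms have the same exponents, the same set of possible poles and the same bound as those of \eqref{main}. The limit $N\to\infty$ and the passage to real $\alpha$ now follow from Steps 2--5 without change.
\end{proof}

\end{document}
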